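\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\opn{RHom}}
\newcommand{\Cdim}{\opn{Cdim}}
\newcommand{\Grank}{\opn{Grank}}
\newcommand{\rk}{\opn{rk}}
\newcommand{\gr}{\opn{gr}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ae}{A^{\mathrm{e}}}
\newcommand{\Aop}{A^{\mathrm{op}}}
\newcommand{\Dop}{D^{\mathrm{op}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kk}{\Bbbk}

\title{Multiplicities of Injectives from Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

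\begin{document}

\begin{abstract}
For a large class of filtered rings, Yekutieli and Zhang proved that
the indecomposable injective attached to a prime ideal occurs in
exactly one term of the minimal injective resolution of the rigid
dualizing complex, with multiplicity the Goldie rank of the prime
factor ring. We deduce this directly from the rigidity isomorphism
and a count of ranks. The proof uses no traces and no dualizing
complexes over factor rings, and it applies to more rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Over a commutative Gorenstein ring, each indecomposable injective
occurs exactly once in the minimal injective resolution of the ring.
Analogues for enveloping algebras of solvable Lie algebras were found
by Malliavin \cite{Mal} and Brown-Levasseur \cite{BL}. Yekutieli and
Zhang \cite{YZ3} placed these results in the setting of Auslander
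dualizing complexes. The purpose of this paper is to give a simpler
proof of their main theorem.

All rings are algebras over a field $\kk$. Modules are left modules
by default, `finite' means finitely generated, and `noetherian'
refers to both sides. Filtrations are ascending, exhaustive and zero
in negative degrees. A graded ring $G = \bigoplus_{n \geq 0} G_n$ is
\emph{connected} if $G_0 = \kk$ and all $G_n$ are finite dimensional.

Let $\fp$ be a prime ideal of a noetherian ring $A$. We write
$\Grank A/\fp$ for the Goldie rank of $A/\fp$, and $J(\fp)$ for the
$A$-injective envelope of a uniform left ideal of $A/\fp$. A bounded
complex $R$ of $A$-modules has a \emph{minimal injective resolution}
$R \to I$, in which the cocycles are essential in each $I^i$. The
multiplicity of $J(\fp)$ in $I^i$ is denoted by $\mu_i(\fp)$.
Dualizing complexes and the canonical dimension $\Cdim$ are recalled
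in Section 1.

\begin{thm}[{\cite[Theorem 0.1]{YZ3}}] \label{main}
Suppose $A$ is filtered, and $\gr A$ is a connected noetherian ring
with an Auslander balanced dualizing complex. Then the multiplicities
of the rigid dualizing complex $R$ of $A$ are given, for all primes
$\fp$, by
\begin{equation} \label{formula}
\mu_i(\fp) =
\begin{cases}
\Grank A/\fp & \text{if } i = -\Cdim A/\fp, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

The proof in \cite{YZ3}, which is the only earlier one known to us,
replaces $A$ by $A/\fp$. This takes a dualizing complex over $A/\fp$
together with trace morphisms \cite[6.17]{YZ1}, which come from graded
local duality and Rees algebras. The Auslander property is then
transported along the traces \cite[3.9]{YZ1}. Finally the prime case
is settled by a duality between quotient categories
\cite[2.15]{YZ1}.

We use none of these three results. The complex $R$ stays fixed
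throughout, and the key point is the following consequence of
rigidity. As in \cite{YZ2}, a module is \emph{finitely resolved} if it
has a resolution, possibly of infinite length, by finite free modules.
Put $\otimes := \otimes_{\kk}$ and $\Ae := A \otimes \Aop$.

\begin{thm} \label{sym}
Suppose the noetherian ring $A$ is finitely resolved over $\Ae$ and
has a rigid dualizing complex $R$. If $M$ is an $A$-bimodule that is
finite on both sides, then for all $i$ there are bimodule isomorphisms
\[ \Ext^i_A(M, R) \cong \Ext^i_{\Ae}(M, R \otimes R)
\cong \Ext^i_{\Aop}(M, R) . \]
\end{thm}

Take $M = A/\fp$ and $d = \Cdim A/\fp$. The theorem implies that the
functors $\Ext^{-d}(-, R)$ exchange finite left and right
$A/\fp$-modules. Each of the two functors multiplies ranks by a
nonnegative integer, and biduality forces both integers to be $1$.
This gives the next theorem, which contains Theorem \ref{main} and
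involves no filtration.

\begin{thm} \label{gen}
Suppose the noetherian ring $A$ is finitely resolved over $\Ae$ and
has an Auslander rigid dualizing complex $R$. Then \eqref{formula}
holds for all primes $\fp$.
\end{thm}

Theorem \ref{sym} also settles a point left open in the proof of
\cite[Lemma 2.1(2)]{YZ3}.

\begin{cor} \label{bif}
Suppose $A$ is filtered, $\gr A$ is connected noetherian, and $R$ is a
rigid dualizing complex over $A$. Then $R$ is bifinite: if a bimodule
$M$ is finite on both sides, so are all $\Ext^i_A(M, R)$ and
$\Ext^i_{\Aop}(M, R)$.
\end{cor}

Several ingredients have precedents. Lemma \ref{bass} goes back to
Brown \cite[2.3]{Br} and appears for complexes in \cite[4.12]{YZ2}. It
is also used in \cite{YZ3}, and we include its proof. The first step
of Lemma \ref{unit} is the kind of computation by which Van den Bergh
proved that rigid dualizing complexes are unique \cite[8.2]{VdB}. For
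commutative algebras essentially of finite type that lemma is a case
of the reduction formula of Avramov-Iyengar-Lipman-Nayak
\cite[4.1]{AILN}; Shaul \cite{Sh} has a reduction formula for algebras
finite over their centers. Left and right duals of bimodules were
compared by means of local duality in \cite{VdB, YZ1, Jo}, and for
enveloping algebras see also \cite{ADR}. The count in Section 4 is a
numerical substitute for \cite[2.15]{YZ1} and \cite[3.3]{YZ3}. Our
contribution is to obtain Theorem \ref{sym} from rigidity itself, and
to show that this isomorphism of cohomology modules can replace the
traces.

Section 1 lists the facts we quote, and Section 2 contains three
standard lemmas. The new argument occupies Sections 3 and 4.

\section{Review of Definitions}

From now on $A$ is noetherian. We write $\Dbf(A)$ for the bounded
derived category of complexes of $A$-modules with finite cohomology.

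\begin{dfn} \cite[1.1, 2.1]{YZ1}
A bounded complex of bimodules $R$ is \emph{dualizing} if on each side
it has finite injective dimension and finite cohomology, and the
canonical morphisms $A \to \RHom_A(R, R)$ and
$A \to \RHom_{\Aop}(R, R)$ are isomorphisms. For a finite left or
right module $M$ put
\[ \Cdim M := -\inf \{ q \mid \Ext^q(M, R) \neq 0 \} , \]
with $\Ext$ taken on the appropriate side. The complex $R$ is
\emph{Auslander} if $\Cdim N \leq -q$ for all such $M$, all $q$ and
all submodules $N \subset \Ext^q(M, R)$.
\end{dfn}

The complex $R \otimes R$ has two commuting bimodule structures. In
the \emph{outer} one $A$ acts on the left of the first factor and on
the right of the second. The remaining two actions form the
\emph{inner} one. We always take $\Hom_{\Ae}(-, R \otimes R)$ with
respect to the outer structure, and regard the result as a bimodule
through the inner structure.

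\begin{dfn} \cite[8.1]{VdB}
A dualizing complex $R$ is \emph{rigid} if
$R \cong \RHom_{\Ae}(A, R \otimes R)$ in the derived category of
bimodules.
\end{dfn}

We quote three facts about dualizing complexes.

\begin{enumerate}
\item[(D1)] \cite[1.3]{YZ1} If $R$ is dualizing, then
$D := \RHom_A(-, R)$ and $\Dop := \RHom_{\Aop}(-, R)$ are mutually
inverse dualities between $\Dbf(A)$ and $\Dbf(\Aop)$.
\item[(D2)] \cite[2.10]{YZ1} If $R$ is Auslander, then $\Cdim$ is an
exact dimension function on finite modules, on either side. That is,
$\Cdim M = \max \{ \Cdim M', \Cdim M/M' \}$ for $M' \subset M$, and
$\Cdim M < \Cdim A/\fp$ if $\fp$ is prime and $M$ is a torsion
$A/\fp$-module.
\item[(D3)] \cite[Section 6]{YZ1} A ring as in Theorem \ref{main} is
noetherian and has a rigid dualizing complex, which is Auslander. It
is unique up to isomorphism \cite[8.2]{VdB}.
\end{enumerate}

Fact (D3) is presupposed by the statement of Theorem \ref{main}. We
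shall not need to know how the complex is constructed.

We also use Goldie's theory \cite[Chapter 2]{MR}. Let $B$ be a prime
noetherian ring, with simple artinian ring of fractions $Q$. The
\emph{rank} $\rk M$ of a $B$-module $M$ is the length of
$Q \otimes_B M$, and similarly for right modules. Rank is additive and
vanishes precisely on torsion modules. A uniform one-sided ideal has
rank $1$, and $B$ has rank $\Grank B$ on both sides. Every essential
left ideal contains a regular element, so the quotient of a module by
an essential submodule is torsion.

\section{Preliminary Results}

Fix a prime $\fp \subset A$, put $B := A/\fp$, and choose a uniform
left ideal $U \subset B$.

\begin{lem} \label{unif}
A $B$-module that is not torsion contains a copy of $U$. Hence a
finite $B$-module of rank $n$ has a filtration whose factors are $n$
copies of $U$ and one torsion module.
\end{lem}

\begin{proof}
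Let $x$ be an element that is not torsion. Its annihilator is not
essential, so some nonzero left ideal $V$ embeds in $Bx$. As $B$ is
prime, $Uv \neq 0$ for some $v \in V$. The map $U \to Uv$ is
injective, because proper quotients of $U$ are torsion and $V$ is
torsion-free. The second assertion follows by induction on $n$.
\end{proof}

\begin{lem} \label{bass}
For a bounded complex $R$ of $A$-modules, $\mu_i(\fp)$ is the rank of
the left $B$-module $\Ext^i_A(B, R)$.
\end{lem}

\begin{proof}
Let $J$ be an indecomposable injective, and view $\Hom_A(B, J)$ as
the submodule of $J$ killed by $\fp$. By Lemma \ref{unif} this
submodule has nonzero rank if and only if it contains a copy of $U$,
that is, if and only if $J \cong J(\fp)$. In that case $U$ is
essential in it, and the rank is $1$. Decomposing $I^i$ into
indecomposables, we get $\mu_i(\fp) = \rk K^i$, where
$K := \Hom_A(B, I) \subset I$.

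Since $I$ is minimal, the cocycles of $K^i$ are essential in $K^i$.
The differentials of $K$ therefore have torsion images, and
$\rk K^i = \rk \Ho^i K$.
\end{proof}

\begin{lem} \label{res}
If $A$ is filtered and $G := \gr A$ is connected noetherian, then $A$
is finitely resolved over $\Ae$.
\end{lem}

\begin{proof}
Let $L \to G$ be the minimal graded free resolution over
$G^{\mathrm{e}}$, with $L_n = G \otimes V_n \otimes G$. It splits as a
complex of right $G$-modules, so $L \otimes_G \kk$ is a minimal free
resolution of the $G$-module $\kk$. As $G$ is noetherian, each $V_n$
is finite dimensional.

Now $G^{\mathrm{e}} = \gr \Ae$ for the tensor product filtration.
Given a filtered $\Ae$-module $N$ and a graded surjection
$L_n \to \gr N$, lift the images of a homogeneous basis. This gives a
strict filtered surjection onto $N$ from a finite free $\Ae$-module,
and its kernel $N'$ satisfies $\gr N' = \opn{Ker}(L_n \to \gr N)$.
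Start with $n = 0$ and $N = A$, and iterate.
\end{proof}

\section{The Symmetry Property}

In this section $R$ is a rigid dualizing complex, and $P \to A$ is a
resolution by finite free $\Ae$-modules. For a bounded below complex
$X$ of $A$-modules define
\[ \Phi(X) := \Hom_{\Ae}(P, X \otimes R) , \]
where $\Ae$ acts through the left action on $X$ and the right action
on $R$. The left action on $R$ makes $\Phi(X)$ a complex of
$A$-modules. If $X$ is a complex of bimodules then so is $\Phi(X)$, by
functoriality. Rigidity says that $\Phi(R) \cong R$ in the derived
category of bimodules.

The functor $\Phi$ preserves quasi-isomorphisms. Each term of
$\Phi(X)$ is a finite direct sum of modules $X^p \otimes R^q$, so
$\Phi$ also commutes with directed unions of subcomplexes of $X$.

\begin{lem} \label{unit}
There are isomorphisms of $A$-modules $\Ho^i \Phi(X) \cong \Ho^i X$,
natural for homomorphisms of complexes. If $X$ is a complex of
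bimodules, they are bimodule isomorphisms.
\end{lem}

\begin{proof}
Suppose first that $X \in \Dbf(A)$. Let $F \to DX$ be a bounded above
resolution by finite free right modules, so that
$X \cong \Hom_{\Aop}(F, R)$ by (D1). In the derived category of
$A$-modules we have
\[ \Phi(X) \cong \Phi \bigl( \Hom_{\Aop}(F, R) \bigr)
\cong \Hom_{\Aop} \bigl( F, \Phi(R) \bigr)
\cong \Hom_{\Aop}(F, R) \cong X . \]
The second isomorphism is the canonical map of complexes. It is
bijective because it is so for $F = A$, and each degree involves only
finitely many copies of $A$. The third is rigidity. Morphisms in
$\Dbf(\Aop)$ lift to the resolutions $F$ uniquely up to homotopy, so
the composite is natural in $X$.

A general $X$ is the directed union of its bounded subcomplexes
$X_\alpha$ with finite terms. Therefore
\[ \Ho^i \Phi(X) = \varinjlim \Ho^i \Phi(X_\alpha)
\cong \varinjlim \Ho^i X_\alpha = \Ho^i X . \]
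This is natural, since a homomorphism $X \to X'$ sends each $X_\alpha$
into some $X'_\beta$. For the last assertion, apply naturality to
right multiplication by the elements of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{sym}}]
Choose a free $\Ae$-resolution $L \to M$ and put $X := \Hom_A(L, R)$.
The canonical map
\[ X \otimes R \to \Hom_A(L, R \otimes R) \]
respects all four actions of $A$. It is a quasi-isomorphism. Indeed,
as a complex of left modules $L$ is homotopy equivalent to a
resolution of $M$ by finite free $A$-modules, and for such a
resolution the map is bijective. Applying $\Hom_{\Ae}(P, -)$ and
adjunction, we obtain a quasi-isomorphism of complexes of bimodules
\[ \Phi(X) \to \Hom_{\Ae} \bigl( P, \Hom_A(L, R \otimes R) \bigr)
\cong \Hom_{\Ae}(L \otimes_A P, R \otimes R) . \]
Since $L \otimes_A P$ is again a free $\Ae$-resolution of $M$, Lemma
\ref{unit} gives
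\[ \Ext^i_A(M, R) = \Ho^i X \cong \Ho^i \Phi(X)
\cong \Ext^i_{\Ae}(M, R \otimes R) . \]
The hypotheses and the last bimodule are left-right symmetric. The
same argument for right modules, with $\Hom_{\Ae}(P, R \otimes -)$ in
place of $\Phi$, identifies that bimodule with $\Ext^i_{\Aop}(M, R)$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{bif}}]
By (D1), $\Ext^i_A(M, R)$ is finite on the right and
$\Ext^i_{\Aop}(M, R)$ is finite on the left. They are isomorphic by
Lemma \ref{res} and Theorem \ref{sym}.
\end{proof}

\section{Multiplicity}

We keep the notation $B = A/\fp$ and $U$ of Section 2.

\begin{prop} \label{count}
Let $R$ be an Auslander dualizing complex over $A$. Assume there are
bimodule isomorphisms $\Ext^i_A(B, R) \cong \Ext^i_{\Aop}(B, R)$ for
all $i$. Then \eqref{formula} holds for $\fp$.
\end{prop}

\begin{proof}
Call this bimodule $E^i$. Its two descriptions show that it is finite
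and killed by $\fp$ on both sides, and that $d := \Cdim B$ is the same
on both sides. By Lemma \ref{bass} we have to compute the rank of
$E^i$ as a left $B$-module.

\medskip \noindent
(1) \emph{The degrees $i \neq -d$.}
Applying (D2) to the filtration of $B$ from Lemma \ref{unif} gives
$\Cdim U = d$. So by (D2) and the same lemma, every finite $B$-module
$M$ satisfies
\begin{equation} \label{tors}
\Cdim M \leq d, \quad
\text{with strict inequality if and only if $M$ is torsion.}
\end{equation}
The same holds for right modules. For $i > -d$ the left module
$E^i \cong \Ext^i_{\Aop}(B, R)$ has dimension at most $-i < d$ by the
Auslander property, so it is torsion. For $i < -d$ it is zero. Thus
$\mu_i(\fp) = 0$ for $i \neq -d$.

\medskip \noindent
(2) \emph{Duality multiplies ranks by an integer.}
For a finite left or right $B$-module $M$ put
$M^* := \Ext^{-d}(M, R)$, computed over $A$ or $\Aop$ respectively. By
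\eqref{tors}, a short exact sequence $0 \to M_1 \to M \to M_2 \to 0$
of such modules gives an exact sequence
\[ 0 \to M_2^* \to M^* \to M_1^* \to \Ext^{1-d}(M_2, R) . \]
Taking $M = B^n$ embeds $M_2^*$ in $(E^{-d})^n$. Hence the dual of any
finite $B$-module is a finite $B$-module on the other side. The image
of the last arrow is then a $B$-module, of dimension less than $d$ by
the Auslander property, so it is torsion. Therefore
$M \mapsto \rk M^*$ is additive. It vanishes on torsion modules, since
for these $M^* = 0$ by \eqref{tors}. Lemma \ref{unif} now gives
\[ \rk M^* = a \cdot \rk M \]
for all finite left $B$-modules $M$, where $a := \rk U^*$. Likewise
there is an integer $b \geq 0$ such that $\rk N^* = b \cdot \rk N$ for
all finite right $B$-modules $N$.

\medskip \noindent
(3) \emph{Both integers are $1$.}
We use the standard comparison of a module with its double dual
(cf.\ \cite[2.14]{YZ1}). Regard $B$ as a left module. Truncating $DB$
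at its lowest cohomology gives a distinguished triangle
\[ B^*[d] \to DB \to C \to B^*[d+1] , \]
where the cohomology of $C$ consists of the $E^q$ with $q > -d$.
Applying $\Dop$ and (D1), we get an exact sequence
\[ \Ho^0(\Dop C) \to B \to B^{**} \to \Ho^1(\Dop C) . \]
The module $\Ho^j(\Dop C)$ has a finite filtration by subquotients of
the modules $\Ext^{j+q}_{\Aop}(E^q, R)$ with $q > -d$. For $j \geq 0$
these have dimension at most $-j-q < d$. So the kernel and cokernel of
$B \to B^{**}$ are torsion by \eqref{tors}, and
\[ \rk B = \rk B^{**} = ab \cdot \rk B . \]
Hence $a = b = 1$. Finally, the left module $E^{-d}$ is the dual of
the right module $B$. Its rank is $b \cdot \Grank B = \Grank B$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{gen}}]
Theorem \ref{sym} with $M = A/\fp$ supplies the hypothesis of
Proposition \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
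By (D3) and Lemma \ref{res}, Theorem \ref{gen} applies to $A$.
\end{proof}

\begin{rem}
Facts (D1) and (D2) are proved in \cite{YZ1} for a complex $R$ over a
pair of rings $(A, A')$. Suppose $R$ is Auslander, and
$\fp \subset A$ and $\fp' \subset A'$ are primes such that
$\Ext^i_A(A/\fp, R) \cong \Ext^i_{(A')^{\mathrm{op}}}(A'/\fp', R)$ as
bimodules for all $i$. Read with $A'/\fp'$ as the ring acting on the
right, the proof of Proposition \ref{count} gives \eqref{formula} with
$\Grank A'/\fp'$ in place of $\Grank A/\fp$. The trace property for
prime ideals \cite[4.4]{YZ3} provides such isomorphisms by definition,
so this also recovers \cite[Theorem 5.1]{YZ3}.
\end{rem}

\end{document}
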